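\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\slq}{\mathit{Slq}}

\title{Chords, Arcs, and the ``Square-Peg'' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the transversality theorem for configuration spaces of
Cantarella, Denne and McCleary and of their square-peg theorem: a $C^1$-dense
family of smooth embedded circles in $\R^k$ have an odd number of inscribed
square-like quadrilaterals. The first follows from Lagrange interpolation and
Sard's theorem. For the second, we hold the curve fixed and deform the lengths
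of four chords linearly into the lengths of their arcs, arriving at equations
with one evident solution. No isotopy, ellipse, jet space or equivariant
topology is needed.
\end{abstract}

\maketitle

\section{Introduction}

Must a Jordan curve in the plane pass through the corners of some square? This
is the ``square-peg problem'' of Toeplitz~\cite{Toe}, which dates from 1911. The
answer is yes for large classes of curves, including $C^1$ curves~\cite{Str} and
rectifiable ones~\cite{AI}. For typical smooth curves one can say more.
Cantarella, Denne and McCleary~\cite{CDM14,CDM22} proved that a small
perturbation of any embedded $C^1$ loop in $\R^k$ carries an \emph{odd} number
of quadrilaterals with equal sides and equal diagonals, their vertices occurring
in order along the loop. In the plane these quadrilaterals are squares. The
perturbation comes from a general transversality theorem for configuration
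spaces. Our aim is to prove both theorems by simpler means.

The usual route to the odd count goes back to Schnirelman~\cite{Sch}. One moves
the curve to an ellipse, through a larger Euclidean space if necessary, and
checks that no solution collapses on the way. One then finds all squares on the
ellipse, verifies transversality there by a Jacobian calculation, and compares
the two counts by a cobordism that respects cyclic relabeling.

Our method is to move the equations and leave the curve alone. Four points cut
a loop into four arcs. Making the four \emph{chords} equal is hard, but making
the four \emph{arcs} equal is trivial, and it leaves only the freedom to slide
the points around the loop together. So we interpolate linearly from chord
lengths to arc lengths. At the same time we turn the difference of the diagonals
into a sine function, which selects one position of the sliding points.

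Three things have to be checked. First, solutions must not collapse. They do
not, because in a nearly collapsed quadrilateral the longest arc has a longer
chord than the shortest arc (Lemma~\ref{lem:chord}). Second, the original
equations must have nondegenerate solutions. A polynomial perturbation arranges
this (Theorem~\ref{thm:trans}). Third, relabeling the vertices changes the
equations. Two explicit phase factors cancel the change, so an ordinary mod~2
count of zeros finishes the proof (Theorem~\ref{thm:peg}).

We say nothing new about Toeplitz's question for rough curves, and we do not
revisit the further applications in~\cite{CDM14} to simplices and to curves of
finite total curvature.

\section{Configuration Spaces}

We recall compactified configuration spaces only so that we can state the
theorems in their original form. Their structure theory will not be used.

\begin{definition}[\cite{Sin}]
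Let $M$ be $\R^k$ or a compact smooth submanifold of $\R^k$, and let
$C_n(M)\subset M^n$ consist of the $n$-tuples $p$ of distinct points. For
distinct indices put
\[
\pi_{ij}=\frac{p_i-p_j}{|p_i-p_j|}\in S^{k-1},\qquad
s_{ijl}=\frac{|p_i-p_j|}{|p_i-p_l|}\in[0,\infty].
\]
We identify $C_n(M)$ with its image under $\alpha(p)=(p,(\pi_{ij}),(s_{ijl}))$.
The closure of this image is $C_n[M]$, and
$\partial C_n[M]=C_n[M]\setminus C_n(M)$.
\end{definition}

Since $\alpha$ is the graph of a continuous map, $\partial C_n[M]$ consists of
the points of $C_n[M]$ at which two positions $p_i$ coincide. It is compact when
$M$ is. Our counting will take place in a smaller space.

\begin{definition}
Let $X$ be the set of four-element subsets of $\R/\Z$. A \emph{labeling} of such
a subset is a list $t$ of real representatives with $t_1<t_2<t_3<t_4<t_1+1$.
With $t_5=t_1+1$, define
\[
a_j=t_{j+1}-t_j\quad(1\le j\le4),\qquad \theta=t_1+t_2+t_3+t_4 .
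\]
We call the $a_j$ the \emph{arcs}. They are positive and sum to $1$.
\end{definition}

Two labelings describe the same subset exactly when they differ by a power of
the shift $\sigma(t)=(t_2,t_3,t_4,t_1+1)$. Labelings serve as local coordinates
and make $X$ a smooth $4$-manifold. A function on $X$ is the same thing as a
$\sigma$-invariant function of $t$.

The numbers $(a_1,a_2,a_3,\theta)$ are affine coordinates for $t$. The shift
permutes the four arcs cyclically and adds $1$ to $\theta$. So each point of $X$
has exactly one labeling with $0\le\theta<1$, and for $\delta>0$ the set
$X_\delta=\{\min_j a_j\ge\delta\}\subset X$ is compact.

\section{Special Submanifolds of Configuration Spaces}

Two submanifolds of $C_4(\R^k)$ concern us, where $k\ge2$. For
$p\in C_4(\R^k)$, with indices modulo $4$, we record the sides and the
difference of the diagonals:
\[
\lambda(p)=(\ell_1,\ell_2,\ell_3,\ell_4,d),\qquad
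\ell_j=|p_{j+1}-p_j|,\qquad d=|p_1-p_3|-|p_2-p_4|.
\]

\begin{definition}
A \emph{curve} is an embedding $\gamma\colon\R/\Z\to\R^k$ of class at least
$C^1$. Each labeling $t$ gives a quadruple
$\gamma(t)=(\gamma(t_1),\dots,\gamma(t_4))$. These quadruples form the space
$C^0_4(\gamma)$, whose closure in $C_4[\R^k]$ is $C^0_4[\gamma]$.
\end{definition}

Thus $X$ parametrizes $C_4^0(\gamma)$ up to cyclic relabeling. The next lemma is
the only estimate on curves that we need.

\begin{lemma}\label{lem:chord}
For each unit-speed curve $\gamma$ there is $\delta\in(0,\frac14)$ with the
following property. If $a_j$ is a shortest arc of a labeling $t$, $a_m$ is a
longest arc, and $a_j<\delta$, then the sides of $\gamma(t)$ satisfy
$\ell_j\le\frac23\ell_m$.
\end{lemma}

\begin{proof}
Since $\gamma'$ is uniformly continuous, there is $\epsilon\in(0,\frac34)$ such
that $|\gamma(s+h)-\gamma(s)|\ge h/2$ for all $s$ and $0\le h\le\epsilon$. By
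compactness and injectivity, $|\gamma(s+h)-\gamma(s)|\ge c$ for some $c>0$ when
$\epsilon\le h\le\frac34$. Put $\delta=\min(\frac23c,\frac15)$. The side
$\ell_m$ is also the chord of the union of the other three arcs, whose length
$h=1-a_m$ satisfies $3a_j\le h\le\frac34$. Hence
$\ell_m\ge\min(h/2,c)\ge\frac32a_j\ge\frac32\ell_j$.
\end{proof}

To describe the second submanifold, define a real linear map
$\Lambda\colon\R^5\to\C^2$ by
\[
\Lambda(L_1,L_2,L_3,L_4,D)=
\bigl(L_1-L_3+\I(L_2-L_4),\;\; L_1-L_2+L_3-L_4+\I D\bigr).
\]
Its kernel is spanned by $(1,1,1,1,0)$, and so it is onto.

\begin{definition}
The space $\slq$ of \emph{square-like quadrilaterals} is the zero set of
$\Lambda\circ\lambda$ in $C_4(\R^k)$, that is, the set of quadrilaterals with
equal sides and equal diagonals. We write $\overline{\slq}$ for the subset of
$C_4[\R^k]$ given by the same conditions in ratio form:
$s_{124}=s_{231}=s_{342}=1$ and $s_{132}=s_{241}$.
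\end{definition}

\begin{proposition}\label{prop:slq}
Zero is a regular value of $\Lambda\circ\lambda$. In particular, $\slq$ is a
submanifold of $C_4(\R^k)$.
\end{proposition}

\begin{proof}
Let $p\in\slq$, and move $p_1$ with velocity $v=p_4-p_2$. Both $p_1$ and $p_3$
lie on the perpendicular bisector of $p_2p_4$, so
\[
\langle p_1-p_2,v\rangle=\tfrac12|v|^2,\qquad
\langle p_1-p_4,v\rangle=-\tfrac12|v|^2,\qquad
\langle p_1-p_3,v\rangle=0 .
\]
The derivative of $\lambda$ is therefore a nonzero multiple of $(1,0,0,-1,0)$.
The corresponding motions of $p_2$ and $p_3$ give $(-1,1,0,0,0)$ and
$(0,-1,1,0,0)$. Moving $p_1$ straight away from $p_3$ gives a vector with
nonzero last entry. These four vectors and $\ker\Lambda$ span $\R^5$.
\end{proof}

\section{Configuration Spaces and Transversality}

We use three textbook facts~\cite[Chapters 1--2]{GP}. The first is Sard's
theorem: almost every point in the target of a smooth map is a regular value.
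The second is its parametric form: if $E\colon N\times V\to Y$ is a smooth
submersion and $Z\subset Y$ is a submanifold, then $E(\cdot,q)\pitchfork Z$ for
almost every $q\in V$. (Apply Sard's theorem to the projection
$E^{-1}(Z)\to V$.) The third is that a compact $1$-manifold has an even number
of boundary points.

\begin{theorem}[Transversality theorem]\label{thm:trans}
Let $M\subset\R^k$ be a compact smooth submanifold, and let $V$ be the
finite-dimensional space of polynomial maps $\R^k\to\R^k$ of degree less than
$n$. For small $q\in V$, the map $\phi_q(x)=x+q(x)$ embeds $M$ as a submanifold
$M_q$, and the following hold.
\begin{enumerate}
\item[(a)] If $Z$ is a submanifold of $C_n(\R^k)$, then $C_n(M_q)\pitchfork Z$
for almost every small $q$.
\item[(b)] If a closed set $W\subset C_n[\R^k]$ misses $\partial C_n[M]$, then
it misses $\partial C_n[M_q]$ for every small $q$.
\end{enumerate}
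\end{theorem}

As $q\to0$, the manifold $M_q$ tends to $M$ in the $C^\infty$ sense. The
Transversality Theorem for Configuration Spaces of~\cite{CDM14} is obtained by
applying (a) to the part of the target lying in $C_n(\R^k)$ and (b) to its
boundary.

\begin{proof}
Let $\eta$ be the maximum of $|q|+\|Dq\|$ on a fixed closed ball containing $M$.
On that ball $|q(x)-q(y)|\le\eta|x-y|$, so $\phi_q$ embeds $M$ when $\eta<1$.

(a) Define $E\colon C_n(M)\times V\to(\R^k)^n$ by
$E(p,q)=(\phi_q(p_1),\dots,\phi_q(p_n))$. The polynomial
\[
f_i(x)=\prod_{j\ne i}\frac{\langle x-p_j,\,p_i-p_j\rangle}{|p_i-p_j|^2}
\]
has degree $n-1$, equals $1$ at $p_i$, and vanishes at the other $p_j$. So for
fixed $p$ the affine map $q\mapsto E(p,q)$ is onto. Thus $E$ is a submersion,
and $E(\cdot,q)\pitchfork Z$ for almost every $q$.

(b) The map $\phi_q$ moves positions by at most $\eta$ and directions $\pi_{ij}$
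by at most $2\eta$. It multiplies each $s_{ijl}$ by a factor between
$\frac{1-\eta}{1+\eta}$ and $\frac{1+\eta}{1-\eta}$. Measuring distance in
$[0,\infty]$ by means of $\arctan$, we see that $\alpha(p)$ moves by at most
some $\rho(\eta)$, independent of $p\in C_n(M)$, with $\rho(\eta)\to0$ as
$\eta\to0$.

Any $b'\in\partial C_n[M_q]$ is the limit of the images of a sequence in
$C_n(M)$. A subsequence of that sequence converges to some $b\in C_n[M]$ within
$\rho(\eta)$ of $b'$. Since $\phi_q$ is injective, the positions that coincide
in $b'$ also coincide in $b$, so $b\in\partial C_n[M]$. This compact set has
positive distance from $W$, and so $b'\notin W$ once $\eta$ is small.
\end{proof}

We also need the usual homotopy lemma~\cite[\S4]{Mil}. We repeat its proof
because $X$ is not compact.

\begin{lemma}\label{lem:parity}
Let $H\colon X\times[0,1]\to\R^4$ be smooth with compact zero set. If $0$ is a
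regular value of $H_0=H(\cdot,0)$ and of $H_1=H(\cdot,1)$, then their numbers of
zeros are finite and agree modulo $2$.
\end{lemma}

\begin{proof}
The zero sets of $H_0$ and $H_1$ are compact and discrete, hence finite. Choose
an open $U\subset X$ with compact closure such that $U\times[0,1]$ contains
$H^{-1}(0)$. For $y$ near $0$, the map $H$ omits $y$ on
$\partial U\times[0,1]$. By the inverse function theorem, $y$ is also a regular
value of $H_0|_U$ and $H_1|_U$, with as many preimages under each as $0$ has.
Take such a $y$ that is a regular value of $H$. Then
$H^{-1}(y)\cap(U\times[0,1])$ is a compact $1$-manifold whose boundary consists
of these preimages.
\end{proof}

\section{Application: the ``square-peg'' theorem}

\begin{theorem}\label{thm:peg}
Every $C^1$ curve in $\R^k$ is a $C^1$ limit of smooth curves $\gamma$ for which
$C_4^0[\gamma]\cap\overline{\slq}$ consists, up to cyclic relabeling, of an odd,
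finite number of square-like quadrilaterals, each with distinct vertices. In
fact, every smooth curve with $C_4^0(\gamma)\pitchfork\slq$ has this property.
\end{theorem}

\begin{proof}
Convolution approximates a $C^1$ curve by smooth curves, since embeddings are
$C^1$-open. Theorem~\ref{thm:trans}(a) then makes them transverse to $\slq$. So
it is enough to prove the last sentence.

Rescale and reparametrize $\gamma$ to have length $1$ and unit speed, and take
$\delta$ from Lemma~\ref{lem:chord}. A boundary point of $C_4^0[\gamma]$ is a
limit of quadruples whose shortest arc tends to $0$. Eventually each of these
has two sides in ratio at most $\frac23$, so the limit is not in
$\overline{\slq}$. It remains to count the points of $X$ at which
$\gamma(t)\in\slq$.

For a labeling $t$ and $u\in[0,1]$, put
\begin{align*}
\mu(t)&=(a_1,a_2,a_3,a_4,\sin\pi\theta),\\
(z,w)&=\Lambda\bigl((1-u)\,\lambda(\gamma(t))+u\,\mu(t)\bigr),\\
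H(t,u)&=\bigl(e^{\I\pi\theta/2}z,\;e^{\I\pi\theta}w\bigr)\in\C^2=\R^4 .
\end{align*}
The shift $\sigma$ acts on both $\lambda(\gamma(t))$ and $\mu(t)$ by
$(L_1,L_2,L_3,L_4,D)\mapsto(L_2,L_3,L_4,L_1,-D)$. It therefore sends $(z,w)$ to
$(-\I z,-w)$, while it multiplies the two phase factors by $\I$ and $-1$. So $H$
is a smooth map on $X\times[0,1]$. The phase factors affect neither the zeros
nor the rank of the derivative at a zero.

\emph{The zero set is compact.} At a zero of $H$, the four numbers
$(1-u)\ell_j+ua_j$ are equal. Suppose that a shortest arc $a_j$ is less than
$\delta$, and let $a_m$ be a longest arc. Then $a_j<\frac14\le a_m$, and
$\ell_j<\ell_m$ by Lemma~\ref{lem:chord}. Hence
$(1-u)\ell_j+ua_j<(1-u)\ell_m+ua_m$, a contradiction. So the closed set
$H^{-1}(0)$ lies in the compact set $X_\delta\times[0,1]$.

\emph{At $u=0$,} the zeros are the quadrilaterals we wish to count. They are
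regular by Proposition~\ref{prop:slq} and the hypothesis
$C_4^0(\gamma)\pitchfork\slq$.

\emph{At $u=1$,} the equations read $a_1=a_2=a_3=a_4=\frac14$ and
$\sin\pi\theta=0$. There is exactly one solution with $0\le\theta<1$, hence
exactly one zero in $X$. In the coordinates $(a_1,a_2,a_3,\theta)$ we see that
the image of $D\mu$ at this zero is the hyperplane $L_1+L_2+L_3+L_4=0$, which is
complementary to $\ker\Lambda$. So the zero is regular.

By Lemma~\ref{lem:parity}, the number of zeros of $H_0$ is finite and odd.
\end{proof}

We close this section with the sources of the argument. Counting squares
modulo~$2$ up to relabeling is Schnirelman's idea~\cite{Sch}. The shortest
account of his proof that we know is Matschke's~\cite[\S2.2]{Mat}. It uses the
same six distances as we do, together with equivariant transversality and an
isotopy to an ellipse, and it takes the needed facts about the ellipse as given.
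Vre\'cica and \v Zivaljevi\'c~\cite{VZ}, using equivariant obstruction theory,
and Cantarella, Denne and McCleary~\cite{CDM14,CDM22} work on compactified
configuration spaces and carry out the Jacobian calculation for the ellipse. In
our proof the last step above replaces the analysis of the ellipse,
Lemma~\ref{lem:chord} for a single curve replaces the control of an isotopy, and
the phase factors replace the equivariant theory.

Closest in spirit is Stromquist's proof~\cite{Str} that a $C^1$ curve in $\R^k$
has at least one square-like quadrilateral. It too keeps the curve fixed. It
sorts quadrilaterals by their longest side and uses homology to follow the
rhombi, and the idea behind Lemma~\ref{lem:chord} is already present there. A
similar comparison of a chord with one of three subarcs, and a coordinate
equivalent to $\theta$, appear in~\cite[\S2]{Mat}. Matschke also allows distance
functions more general than chord length~\cite{MatT}, and arclength is used as
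an extra test function for inscribed rectangles in~\cite{ACF}. Polynomial
interpolation is a familiar way to obtain genericity at several points at once;
see for instance~\cite{SYC}. Our contribution is the explicit homotopy $H$,
which we have not found in the literature.

\section{Future Directions}

It is asked in~\cite{CDM14} whether curves with an odd count have full measure
in some natural sense. Theorems~\ref{thm:trans} and~\ref{thm:peg} give a
finite-dimensional answer: for every smooth curve $\gamma$, the count on
$\gamma+q\circ\gamma$ is odd for almost every small cubic polynomial map $q$. It
would be interesting to have a similar statement for a natural measure on
rougher curves.

Our compactness argument needs only that, when some arc is very short, the
longest arc has a longer chord than the shortest one. The arcs may be measured
in any parametrization. We do not know which Jordan curves admit a
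parametrization with this property.

\end{document}
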